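\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vars}{\mathrm{vars}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\va}{\vec{a}}
\newcommand{\vv}{\vec{v}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\twoup}[2]{2^{\uparrow #1}(#2)}

\begin{document}

\title{On Least Witnesses and the Decidability of\\ Generalized Prefix Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

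\begin{abstract}
In 2017 Voigt introduced the generalized Bernays--Sch\"onfinkel--Ramsey fragment (GBSR) of first-order logic and proved its satisfiability problem decidable.
One of his two proofs translates GBSR into the $\exists^*\forall^*$ class through a sequence of normal forms.
The other obtains small models by rebuilding a satisfying strategy.
We derive both conclusions from one observation: in a well-ordered model of a GBSR sentence, the Skolem functions that pick the least witness take a bounded number of values.
To see this, it suffices to count the distinct rows of a truth table.

The same count reduces Voigt's generalized Ackermann fragment to classical decidable classes, both with equality and with unary function symbols.
\end{abstract}

\section{Introduction}\label{section:Intro}

The \emph{Bernays--Sch\"onfinkel--Ramsey fragment (BSR)} consists of the $\exists^*\forall^*$ sentences with equality and without non-constant function symbols.
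It is decidable for a simple reason: a model can be cut down to the constants and the witnesses of the existential quantifiers~\cite{Borger1997}.
Sturm, Voigt, and Weidenbach~\cite{Sturm2016} extended BSR to the \emph{separated fragment}, and Voigt~\cite{Voigt2017} extended it further to the \emph{generalized BSR fragment (GBSR)}.
These fragments admit every quantifier prefix and instead limit which variables may share an atom.
We show that the simple reason still applies, provided that one always takes the \emph{least} witness.

Two proofs that GBSR is decidable are given in~\cite{Voigt2017}.
The syntactic proof moves the quantifier blocks inwards, alternating between disjunctive and conjunctive normal forms and keeping track of how the resulting subformulas are grouped.
It yields an equivalent BSR sentence.
The model-theoretic proof yields a bound on the size of models in terms of a parameter called the \emph{degree}.
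It labels tuples with nested sets of atoms, called \emph{fingerprints}, and selects coherent representatives for sequences of fingerprints.
From these it builds a new strategy for the existential quantifiers, and it then verifies that this strategy is total and still satisfies the sentence.
To our knowledge, the later accounts~\cite{VoigtThesis, Voigt2019} rest on the same two methods.

Our proof needs neither normal forms nor a modification of strategies.
A small case shows the idea.

\begin{example}\label{example:Intro}
Let $\varphi := \forall x \exists y \forall z w.\, \psi$ with
\[ \psi := \bigl(E(x,z) \wedge R(y,w)\bigr) \vee \bigl(\neg E(x,z) \wedge S(y,w)\bigr) . \]
Take a model of $\varphi$ and well-order it.
Let $W_R$ and $W_S$ be the sets defined by $\forall w.\, R(y,w)$ and $\forall w.\, S(y,w)$.
For given values of $x$ and $z$, the set of all $y$ satisfying $\forall w.\, \psi$ is $W_R$ or $W_S$.
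Quantifying over $z$ intersects such sets.
Hence, whatever the value of $x$, the set of witnesses for $y$ is $W_R$, $W_S$, or $W_R \cap W_S$.
The least witness therefore takes at most three values.
These elements induce a model of $\varphi$.
It also follows that $\varphi$ is equivalent to $\exists y^1 y^2 y^3\, \forall x. \bigvee_{j=1}^{3} \forall z w.\, \psi[y/y^j]$, which has a prenex form in BSR.
\end{example}

Section~\ref{section:Preliminaries} provides four elementary counting rules (Lemma~\ref{lemma:Rows}).
In Section~\ref{section:GBSR} we use them to bound the number of least witnesses (Lemma~\ref{lemma:FewWitnesses}).
Decidability, the translation into BSR, and the small model property with its dependence on the degree follow at once (Theorem~\ref{theorem:GBSR}).
This proof relies on no result from the literature.
In Section~\ref{section:GAF} we apply the same rules to the second fragment of~\cite{Voigt2017}, the \emph{generalized Ackermann fragment (GAF)}, and recover both of its decidability theorems (Theorem~\ref{theorem:GAF}).

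\section{Notation and preliminaries}\label{section:Preliminaries}

Our notation largely follows~\cite{Voigt2017}.
Equality is allowed unless we exclude it.
A sentence is in \emph{standard form} if it has the shape
\[ \varphi = \forall \vx_1 \exists \vy_1 \ldots \forall \vx_n \exists \vy_n.\, \psi , \]
where $\psi$ is built from literals with $\wedge$ and $\vee$, and the quantified variables are distinct and all occur in $\psi$.
Tuples may be empty, and we treat them as sets when convenient.
We write $\vx$ for the universal variables of $\varphi$, $\vy$ for its existential variables, $\At$ for its set of atoms, and $\len(\varphi)$ for its length.
By $\varphi_k$ we denote the part of $\varphi$ that follows $\exists \vy_k$, with $\varphi_0 := \varphi$.
Thus $\varphi_{k-1} = \forall \vx_k \exists \vy_k.\, \varphi_k$ and $\varphi_n = \psi$.
The formula $\chi[y/t]$ results from $\chi$ by substituting $t$ for $y$.
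Towers of exponentials are written $\twoup{0}{m} := m$ and $\twoup{k+1}{m} := 2^{\twoup{k}{m}}$.

Fix a structure $\cA$ with universe $U$ and a finite set $V$ of variables; in our applications $V = \vx \cup \vy$.
Let $\theta$ be a formula with variables from $V$, in which elements of $U$ may occur as constants, and let $X \subseteq V$.
Picture the truth table of $\theta$, with rows indexed by the assignments to $X$ and columns indexed by the assignments to the other variables.
Formally, the \emph{row} of $\beta : X \to U$ is
\[ \theta\langle\beta\rangle := \{ \gamma : V \setminus X \to U \mid \cA, \beta \cup \gamma \models \theta \} , \]
and $r(\theta, X)$ is the number of distinct rows.
We call $X$ \emph{separated in $\theta$} if every atom of $\theta$ has all or none of its variables in $X$.

\begin{lemma}[Counting rows]\label{lemma:Rows}
Let $Q \in \{\forall, \exists\}$.
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
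\item\label{rows:atoms} If $\theta$ is quantifier free, $X$ is separated in $\theta$, and at most $m$ atoms of $\theta$ contain a variable from $X$, then $r(\theta, X) \leq 2^m$.
\item\label{rows:outside} If $\vv \cap X = \emptyset$, then $r(Q\vv.\, \theta, X) \leq r(\theta, X)$.
\item\label{rows:inside} If $\vv \subseteq X$, then $r(Q\vv.\, \theta, X) \leq 2^{r(\theta, X)}$.
\item\label{rows:union} If $X \cap X' = \emptyset$, then $r(\theta, X \cup X') \leq r(\theta, X) \cdot r(\theta, X')$.
\end{enumerate}
\end{lemma}
\begin{proof}~
\begin{description}[font=\normalfont]
\item[Ad \ref{rows:atoms}:] The assignment $\beta$ fixes the truth values of these atoms, and the truth values determine its row.
\item[Ad \ref{rows:outside}:] We have $\gamma \in (Q\vv.\, \theta)\langle\beta\rangle$ if and only if $\gamma[\vv \mapsto \va] \in \theta\langle\beta\rangle$ for all, respectively some, $\va$. So the old row determines the new one.
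\item[Ad \ref{rows:inside}:] The row $(Q\vv.\, \theta)\langle\beta\rangle$ is the intersection, respectively the union, of the rows $\theta\langle\beta[\vv \mapsto \va]\rangle$ over all $\va$. So every new row is determined by a set of old rows.
\item[Ad \ref{rows:union}:] Take two assignments to $X \cup X'$ whose $X$-parts have the same row and whose $X'$-parts have the same row. Pass from one to the other by exchanging first the $X$-part and then the $X'$-part. Whatever the values of the remaining variables, neither step changes the truth value of $\theta$. So the two assignments have the same row. \qedhere
\end{description}
\end{proof}

Now suppose that $\cA \models \varphi$. Well-order $U$, and order tuples of equal length lexicographically.

\begin{definition}[Plays]\label{definition:Play}
A \emph{play} is an assignment to $\vx \cup \vy$ obtained as follows.
For $k = 1, \ldots, n$ in turn, $\vx_k$ receives an arbitrary value, and then $\vy_k$ receives the least element of its \emph{witness set}.
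This is the set of all values for $\vy_k$ that satisfy $\varphi_k$ together with the values assigned so far.
\end{definition}

By induction on $k$, the values assigned before round $k$ satisfy $\varphi_{k-1} = \forall \vx_k \exists \vy_k.\, \varphi_k$.
Hence the witness sets are never empty, and every play satisfies $\psi$.

\section{The generalized Bernays--Sch\"onfinkel--Ramsey fragment}\label{section:GBSR}

Throughout this section $\varphi$ is a sentence in standard form.
It may contain equality and constants, but no other function symbols.

\begin{definition}[GBSR {\cite[Definition~4]{Voigt2017}}]\label{definition:GBSR}
The sentence $\varphi$ is in \emph{GBSR} if $\At$ has a partition into possibly empty sets $\At_0, \ldots, \At_n$ such that
\begin{enumerate}[label=(\alph*), ref=(\alph*)]
\item\label{gbsr:order} $\vars(\At_i) \subseteq \vy_1 \cup \ldots \cup \vy_i \cup \vx_{i+1} \cup \ldots \cup \vx_n$ for every $i$, and
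\item\label{gbsr:disjoint} the sets $X_i := \vars(\At_i) \cap \vx$ are pairwise disjoint.
\end{enumerate}
The \emph{degree} of $\varphi$ with respect to the partition is the least $\kappa \geq 0$ such that every $X_i$ meets at most $\kappa$ of the blocks $\vx_{i+2}, \ldots, \vx_n$.
\end{definition}

Such a partition can be found by exhaustive search.
We fix one and put
\[ T := \twoup{\kappa+1}{|\At|} \qquad\text{and}\qquad N := T^{n^2} . \]

\begin{theorem}\label{theorem:GBSR}
The satisfiability problem for GBSR is decidable.
Moreover, the following holds for every GBSR sentence $\varphi$.
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{thm:small} Every model of $\varphi$ has a substructure with at most $\len(\varphi) \cdot N$ elements that satisfies $\varphi$.
\item\label{thm:translation} One can compute an equivalent BSR sentence in standard form that has at most $|\vy| \cdot N$ existential quantifiers and whose literals are literals of $\varphi$ up to renaming of variables.
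\end{enumerate}
\end{theorem}

This contains Theorem~9 (decidability), Lemma~12 (translation), and Theorem~23 (small models) of~\cite{Voigt2017}.
The bound in the last of these is $\len(\varphi)^2 \cdot \bigl(\twoup{\kappa+1}{\len(\varphi)}\bigr)^{n^2}$.

\subsection{A counting approach to decidability of GBSR-satisfiability}

\begin{lemma}\label{lemma:FewWitnesses}
In a model of a GBSR sentence $\varphi$, the tuple $\vy$ takes at most $N$ values over all plays.
\end{lemma}
\begin{proof}
Fix $k$ and values for $\vy_1, \ldots, \vy_{k-1}$.
It suffices to show that $\vy_k$ takes at most $T^n$ values in the plays that agree with them.
Let $\theta$ be $\varphi_k$ with the fixed values substituted.

Let $i < k$.
The set $X_i$ is separated in $\theta$: by~\ref{gbsr:order} the atoms from $\At_i$ have lost all their existential variables, and by~\ref{gbsr:disjoint} no other atom contains a variable from $X_i$.
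Start from the matrix of $\theta$ and restore the quantifiers from the inside out, splitting each universal block into its parts inside and outside $X_i$.
These blocks are $\vx_{k+1}, \ldots, \vx_n$, and since $k+1 \geq i+2$, at most $\kappa$ of them meet $X_i$.
So Lemma~\ref{lemma:Rows}\ref{rows:atoms}--\ref{rows:inside} gives $r(\theta, X_i) \leq T$.
By Lemma~\ref{lemma:Rows}\ref{rows:union},
\[ r(\theta, X) \leq T^n \qquad\text{for } X := X_0 \cup \ldots \cup X_{k-1} . \]

The free variables of $\theta$ are among $\vx_1, \ldots, \vx_k$ and $\vy_k$.
Every variable in $\vx_1, \ldots, \vx_k$ occurs in some $\At_i$, and $i < k$ by~\ref{gbsr:order}.
Thus $\vx_1, \ldots, \vx_k$ lie inside $X$, while $\vy_k$ lies outside.
In a play $\beta$ with the fixed values, the witness set of $\vy_k$ is therefore $\{ \gamma(\vy_k) \mid \gamma \in \theta\langle\beta|_X\rangle \}$, which depends only on the row of $\beta|_X$.
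So there are at most $T^n$ witness sets, and hence at most $T^n$ least witnesses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:GBSR}]~
\begin{description}[font=\normalfont]
\item[Ad \ref{thm:small}:]
Let $\cA \models \varphi$ be a structure over the vocabulary of $\varphi$.
Let $\cB$ be the substructure formed by the values of the constants and the values of the existential variables in plays; if there are none, take any single element.
By Lemma~\ref{lemma:FewWitnesses}, $\cB$ has at most $\len(\varphi) \cdot N$ elements.
Answering each universal block with the least witness in $\cA$ never leaves $\cB$, and it makes the quantifier-free formula $\psi$ true.
Hence $\cB \models \varphi$.

\item[Ad \ref{thm:translation}:]
Take fresh copies $\vy_k^{\,1}, \ldots, \vy_k^{\,N}$ of every $\vy_k$, let $\vec{u}$ list all of them, and put
\[ \varphi' := \exists \vec{u}\; \forall \vx_1 \bigvee_{j_1 = 1}^{N} \ldots\; \forall \vx_n \bigvee_{j_n = 1}^{N} \psi\bigl[\vy_1/\vy_1^{\,j_1}, \ldots, \vy_n/\vy_n^{\,j_n}\bigr] . \]
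Each disjunction implies the existential quantification that it replaces, so $\varphi' \models \varphi$.
Conversely, in a model of $\varphi$, Lemma~\ref{lemma:FewWitnesses} lets us assign the copies of $\vy_k$ so that they list all values of $\vy_k$ in plays, possibly with repetitions.
Choosing in each disjunction a copy that holds the least witness shows that $\varphi'$ is true.
Renaming the universal variables apart and moving their quantifiers directly behind $\exists \vec{u}$ gives the required BSR sentence.
\end{description}
Finally, by~\ref{thm:small}, satisfiability is decided by inspecting all structures with at most $\len(\varphi) \cdot N$ elements.
\end{proof}

\begin{remark}
The exponent $n^2$ can be lowered to $n$.
Write $t(m) := \twoup{\kappa+1}{m}$.
The proof of Lemma~\ref{lemma:FewWitnesses} in fact gives $r(\theta, X_i) \leq t(|\At_i|)$, and $r(\theta, X_i) = 1$ if $\At_i$ is empty.
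For $m, m' \geq 1$ we have $t(m) \cdot t(m') \leq t(m + m')$.
This is an equality for $\kappa = 0$, and it follows for larger $\kappa$ by induction, since $p + q \leq pq$ for $p, q \geq 2$.
Hence $r(\theta, X) \leq T$, and Theorem~\ref{theorem:GBSR} holds with $N = T^n$.
\end{remark}

\section{The generalized Ackermann fragment}\label{section:GAF}

In GAF an existential variable may share atoms with a universal variable $x$ that precedes it.
Least witnesses may then take infinitely many values, but we shall see that they take only boundedly many for each value of $x$.
In this section $\varphi$ is a sentence in standard form whose function symbols have arity at most one.

\begin{definition}[GAF {\cite[Definition~24]{Voigt2017}}]\label{definition:GAF}
The sentence $\varphi$ is in \emph{GAF} if $\At$ has a partition into sets $\At_0$ and $\At_x$, $x \in \vx$, with the following properties.
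No universal variable occurs in $\At_0$, and $x$ is the only one in $\At_x$.
Every existential variable $y$ is either
\begin{enumerate}[label=(\alph*)]
\item \emph{shared}: whenever $y$ occurs in some $\At_x$, it is quantified before $x$; or
\item \emph{private to some $x$}: it is quantified after $x$ and occurs in no part other than $\At_x$.
\end{enumerate}
\end{definition}

The next theorem restates Theorems~32 and~34 of~\cite{Voigt2017}.

\begin{theorem}\label{theorem:GAF}
Satisfiability is decidable
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{gaf:equality} for GAF sentences with equality whose only function symbols are constants, and
\item\label{gaf:functions} for GAF sentences without equality, where unary function symbols may be nested freely.
\end{enumerate}
\end{theorem}

We reduce the two cases to the following classical results; see~\cite[Chapter~6]{Borger1997}.
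The proofs in~\cite{Voigt2017} likewise rest on the second of them and on an extension of the first due to Ferm\"uller and Salzer~\cite{Fermuller1993}.

\begin{proposition}\label{proposition:Classical}
Satisfiability is decidable
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{classical:Ackermann} for $\exists^*\forall\exists^*$ sentences with equality and without function symbols~\cite{Ackermann1954}, and
\item\label{classical:Monadic} for sentences without equality in which all predicate symbols and all non-constant function symbols are unary~\cite{Lob1967, Gurevich1969}.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lemma:GAF}
From a GAF sentence $\varphi$ one can compute an equisatisfiable universal sentence $\varphi^*$ in which every atom contains at most one variable.
Up to renaming of variables, its atoms arise from those of $\varphi$ by replacing the existential variables with fresh constants or with terms $f(x)$, where $f$ is fresh.
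\end{lemma}
\begin{proof}
Let $\ell$ be the number of variables in $\varphi$, and put $K := \twoup{\ell+1}{|\At|}$ and $M := K^\ell$.
Working from the inside out, replace every subformula $\exists y.\, \chi$ with $\bigvee_{j=1}^{M} \chi[y/t_{y,j}]$.
Here $t_{y,j}$ is a fresh constant $c_{y,j}$ if $y$ is shared, and it is $f_{y,j}(x)$ with a fresh symbol $f_{y,j}$ if $y$ is private to $x$.
Let $\varphi^*$ be a prenex form of the result.
Its atoms have the stated shape, and $\varphi^* \models \varphi$.
It remains to expand a given model of $\varphi$ to a model of $\varphi^*$.

We consider plays in which the existential variables are chosen one at a time; formally, we insert empty universal blocks between them.
Let $Z_x$ consist of $x$ and the variables private to $x$.
Call a variable \emph{relevant} for an existential variable $y$ if it precedes $y$ and either is shared or lies in the same $Z_x$ as $y$.
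We claim that $y$ takes at most $K$ values in the plays that give fixed values to its relevant variables.

Let $\theta$ be the part of $\varphi$ that follows $\exists y$, with these values substituted.
Let $X$ be the union of all $Z_x$ such that $x$ precedes $y$ and $y \notin Z_x$.
An atom with a variable from such a $Z_x$ comes from $\At_x$.
Its variables outside $Z_x$ are shared and precede $x$, so they have been substituted.
Hence $X$ is separated in $\theta$, and Lemma~\ref{lemma:Rows}\ref{rows:atoms}--\ref{rows:inside} gives $r(\theta, X) \leq K$.
The variable $y$ lies outside $X$, and all other free variables of $\theta$ lie inside.
As before, the row determines the witness set of $y$, which proves the claim.

Apply the claim along the prefix.
The shared variables jointly take at most $M$ values over all plays.
Likewise, in the plays that give $x$ a fixed value $b$, the shared variables and those private to $x$ jointly take at most $M$ values.
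For shared $y$, let $c_{y,1}, \ldots, c_{y,M}$ list the values of $y$ in all plays.
For $y$ private to $x$, let $f_{y,1}(b), \ldots, f_{y,M}(b)$ list the values of $y$ in the plays with $x \mapsto b$.
Then we can follow the least witness through every disjunction, so $\varphi^*$ is true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:GAF}\ref{gaf:equality}]
Put the matrix of $\varphi^*$ into conjunctive normal form.
Every clause splits into variable-disjoint parts with at most one variable each, and the universal quantifiers distribute over the clauses and over these parts.
Multiplying out and merging conjuncts under one quantifier, we obtain an equivalent disjunction of sentences $\forall x.\, \eta$ with $\eta$ quantifier free.
Every term in $\eta$ is $x$, a constant, or of the form $f(x)$.
So $\forall x.\, \eta$ is the Skolem form of an $\exists^*\forall\exists^*$ sentence without function symbols, and Proposition~\ref{proposition:Classical}\ref{classical:Ackermann} applies to each disjunct.
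\end{proof}

\subsection{From GAF sentences to monadic sentences}

Theorem~\ref{theorem:GAF}\ref{gaf:functions} follows from Lemma~\ref{lemma:GAF}, the next lemma, and Proposition~\ref{proposition:Classical}\ref{classical:Monadic}.
The idea of naming atoms by unary predicates is due to Ackermann~\cite{Ackermann1954} and was taken up by F\"urer~\cite{Furer1981} and Voigt~\cite[Section~4.1]{Voigt2017}.
Voigt closes the set of atoms under unification and distinguishes cases according to the shape of the unifiers.
Both steps can be dropped if one writes an axiom for every unifiable pair.

\begin{lemma}\label{lemma:Monadic}
Let $\chi$ be a universal sentence in prenex form, without equality, in which every atom contains at most one variable.
One can compute an equisatisfiable sentence $\chi_\Mon$ without equality that has only unary predicate symbols and no new function symbols.
\end{lemma}
\begin{proof}
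We may assume that the prefix of $\chi$ is nonempty.
For every atom $A$ of $\chi$ choose a fresh unary predicate symbol $P_A$ and a variable $x_A$ from the prefix with $\vars(A) \subseteq \{x_A\}$.
Write $A(t)$ for $A[x_A/t]$, and let $z, z'$ be distinct fresh variables.
To obtain $\chi_\Mon$, replace every $A$ in $\chi$ with $P_A(x_A)$.
Then, for all atoms $A, B$ of $\chi$, not necessarily distinct, such that $A(z)$ and $B(z')$ are unifiable, compute a most general unifier $\mu$ and conjoin the universal closure of
\[ P_A(z\mu) \leftrightarrow P_B(z'\mu) . \]

A model of $\chi$ becomes a model of $\chi_\Mon$ when each $P_A$ is interpreted as the set defined by $A(z)$.
Conversely, if $\chi_\Mon$ is satisfiable, then it has a Herbrand model $\cB$ over the function symbols of $\chi$, with a constant added if there is none.
Suppose that $A(s)$ and $B(t)$ are the same atom, for ground terms $s, t$.
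Then $(s,t)$ is an instance of $(z\mu, z'\mu)$, so $P_A(s)$ and $P_B(t)$ have the same truth value in $\cB$.
We may therefore give every ground atom $A(s)$ the truth value of $P_A(s)$, and make all other ground atoms false.
The resulting Herbrand structure satisfies $\chi$.
\end{proof}

\section{Related and future work}

The two fragments, the degree, and the theorems reproved here are due to Voigt~\cite{Voigt2017}.
So is the insight that the existential variables of a GBSR sentence need only finitely many values, which his thesis~\cite{VoigtThesis} develops under the name of \emph{weak dependences}.
Our rows take the place of his fingerprints, and in both arguments the tower comes from iterated power sets.
The saving lies in counting the witness sets themselves: the least element of such a set is a correct choice by definition, so there is no new strategy to construct and verify.
We have not revisited the interpolation theorem of~\cite{Voigt2017} or its lower bounds.
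The latter come from~\cite{VoigtLICS2017} and show that no tower of fixed height can replace $T$.

Our tools are familiar from other settings.
Taking least witnesses is the usual way to define Skolem functions in a well-ordered structure.
Having the same row is an equivalence in the style of Myhill and Nerode, and finiteness of its index is the standard criterion for variable independence and monadic decomposability~\cite{Libkin2003, Veanes2017, Hague2020}.
That a separated set of variables has finitely many rows is a simple form of Feferman--Vaught decomposition~\cite{Feferman1959}.
Lemma~\ref{lemma:Rows}\ref{rows:inside} is in essence the subset construction~\cite{Rabin1959}.
Capelli and Mengel~\cite[Lemma~1]{Capelli2018} use that construction in the same way to bound the width of ordered binary decision diagrams under quantification.

Separated extensions of further classes, among them the guarded, two-variable, and fluted fragments, are studied in~\cite{Voigt2019}.
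It would be interesting to see whether counting witness sets shortens those proofs as well.

\end{document}
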